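# Closed-Form Predictions of One-Zero and Two-Zero Neutrino Mass Textures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study zeros of the Majorana neutrino mass matrix by eliminating the three CP phases analytically, with no expansion in small parameters. For each of the seven two-zero textures compatible with oscillation data, the mass scale follows from a linear or quadratic equation and the Dirac phase from an explicit formula. We prove that, throughout the $3\sigma$ ranges of NuFIT 6.0, none of the thirty two-zero textures and minors gives a mass sum $\Sigma$ between $0.073$ and $0.142$ eV. The $B_1$ texture with normal ordering, reported to be excluded by JUNO, is shown to have a solution at the JUNO central values. For the one-zero textures $M_{e\mu}=0$ and $M_{e\tau}=0$ we find the exact ranges of the effective mass $m_{ee}$ and of the Dirac phase at every mass scale. For inverted ordering these two textures require $m_{ee}>46.5$ meV, while all other one-zero textures require $m_{ee}<39$ meV if $\Sigma<0.12$ eV. Several ranges recently obtained by flow matching are incompatible with our bounds.

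## 1 Introduction

Neutrino oscillations require masses that the Standard Model does not provide, and the pattern of the mass matrix is one of the few clues to their origin. Five oscillation parameters are now well measured [2], as shown in Table 1. We call the product of their $3\sigma$ ranges *the box*. It contains the narrower solar ranges reported by JUNO [3].

**Table 1.** NuFIT 6.0 best fits and $3\sigma$ ranges (IC24 with SK data) for normal (NO) and inverted (IO) ordering. Mass-squared differences are in meV$^2$.

| | NO | IO |
|---|---|---|
| $\sin^2\theta_{12}$ | 0.308 (0.275–0.345) | 0.308 (0.275–0.345) |
| $\sin^2\theta_{13}$ | 0.02215 (0.02030–0.02388) | 0.02231 (0.02060–0.02409) |
| $\sin^2\theta_{23}$ | 0.470 (0.435–0.585) | 0.550 (0.440–0.584) |
| $\Delta m^2_{21}$ | 74.9 (69.2–80.5) | 74.9 (69.2–80.5) |
| $\Delta m^2_{31}$ (NO), $-\Delta m^2_{32}$ (IO) | 2513 (2451–2578) | 2484 (2421–2547) |

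Cosmology limits $\Sigma=m_1+m_2+m_3$. The CMB alone gives $\Sigma<0.21$ eV, and CMB+BAO gives $0.113$ eV for NO and $0.145$ eV for IO [4]. We also use the Planck+BAO limit of $0.12$ eV [5].

A simple hypothesis about the mass matrix is that some entries vanish when the charged leptons are diagonal. Two zeros [6] fix the mass ratios as functions of the mixing angles and the Dirac phase $\delta$ [7,10]. The remaining equation for $\delta$ is usually expanded in $\theta_{13}$ [8] or solved numerically [9], although exact relations are known for individual textures [11,12]. One-zero textures have been studied with approximations, triangle inequalities and scans [13–16].

Kitagawa, Miyao, Nishimura and Otsuka [1] recently confronted both classes with the data above. They solved the two-zero conditions with four parameters held at their best fits, and obtained one-zero predictions by flow matching. Other recent numerical studies are Refs. [17,18]. These analyses do not all agree: Ref. [17] excludes $A_2$ and $B_1$ for NO, while Ref. [1] allows both. Sampling also cannot establish the boundary of an allowed region.

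In this work we treat both classes with one exact reduction. To our knowledge, the following results are new:

- a quadratic equation that solves all four $B$ textures;
- the exact ranges of $m_{ee}$ and $\delta$ for $M_{e\mu}=0$ and $M_{e\tau}=0$, with all other phases eliminated;
- analytic upper bounds on $m_{ee}$ for a zero in the $\mu\tau$ block;
- bounds on the observables proved over the entire box.

All numbers are direct evaluations of the displayed formulas, and bounds are rounded conservatively.

Section 2 treats two-zero textures and Sec. 3 one-zero textures. We conclude in Sec. 4. Zeros of the inverse matrix (minors) are treated in Appendix A.

## 2 Two-zero textures

We follow the labels of Ref. [1], listed in Table 2.

**Table 2.** Vanishing entries of the two-zero textures.

| | | | | |
|---|---|---|---|---|
| $A_1$: $ee,e\mu$ | $A_2$: $ee,e\tau$ | $B_1$: $\mu\mu,e\tau$ | $B_2$: $\tau\tau,e\mu$ | $B_3$: $\mu\mu,e\mu$ |
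| $B_4$: $\tau\tau,e\tau$ | $C$: $\mu\mu,\tau\tau$ | $D_1$: $\mu\mu,\mu\tau$ | $D_2$: $\tau\tau,\mu\tau$ | $E_1$: $ee,\mu\mu$ |
| $E_2$: $ee,\tau\tau$ | $E_3$: $ee,\mu\tau$ | $F_1$: $e\mu,e\tau$ | $F_2$: $e\mu,\mu\tau$ | $F_3$: $e\tau,\mu\tau$ |

### 2.1 Analytical method

Let $U$ be the standard PMNS matrix multiplied on the right by $\mathrm{diag}(1,e^{i\alpha_2/2},e^{i\alpha_3/2})$. We work with $M=U\,\mathrm{diag}(m_i)\,U^T$, the complex conjugate of the flavor-basis mass matrix, and set $m_{ee}=|M_{ee}|$. We write $s_{ij},c_{ij},t_{ij}$ for the sine, cosine and tangent of $\theta_{ij}$, and abbreviate

$$s=s_{23},\qquad c=c_{23},\qquad t=t_{23},\qquad k=s_{13}t,\qquad z=e^{i\delta}.$$

Define four complex amplitudes,

$$\begin{aligned}
a&=z^2(c_{12}^2m_1+s_{12}^2m_2e^{i\alpha_2}), & b&=z\,s_{12}c_{12}(m_2e^{i\alpha_2}-m_1),\\
d&=s_{12}^2m_1+c_{12}^2m_2e^{i\alpha_2}, & \lambda&=m_3e^{i\alpha_3}.
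\end{aligned}\tag{2.1}$$

With $x=\lambda-a$ and $g=s_{13}^2a+c_{13}^2\lambda$, multiplying out the matrices gives

$$\begin{aligned}
z^2M_{ee}&=c_{13}^2a+s_{13}^2\lambda, & M_{\mu\mu}&=c^2d-2cs\,s_{13}b+s^2g,\\
zM_{e\mu}&=c_{13}(cb+s\,s_{13}x), & M_{\tau\tau}&=s^2d+2cs\,s_{13}b+c^2g,\\
zM_{e\tau}&=c_{13}(-sb+c\,s_{13}x), & M_{\mu\tau}&=cs(g-d)-(c^2-s^2)s_{13}b.
\end{aligned}\tag{2.2}$$

Every zero is therefore a linear condition on $(a,b,d,\lambda)$ with real coefficients that contain no phase. The amplitudes obey

$$|a|^2+|b|^2=h_1,\qquad |b|^2+|d|^2=h_2,\qquad ab^*+bd^*=zh_0,\qquad |\lambda|=m_3,\tag{2.3}$$

where

$$h_1=c_{12}^2m_1^2+s_{12}^2m_2^2,\qquad h_2=s_{12}^2m_1^2+c_{12}^2m_2^2,\qquad h_0=s_{12}c_{12}\Delta m^2_{21}.$$

These relations are also sufficient. To see this, let $O$ be the rotation by $\theta_{12}$ and set

$$N=O^T\begin{pmatrix}a/z^2&b/z\\ b/z&d\end{pmatrix}O .$$

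The first three relations in (2.3) say that $NN^\dagger=\mathrm{diag}(m_1^2,m_2^2)$. Since $N$ is symmetric, $N^\dagger N$ is the same matrix, so $N$ commutes with it. Because $m_1\neq m_2$, $N$ is diagonal with entries of modulus $m_1,m_2$. Thus every solution of (2.3) with $|z|=1$ has the form (2.1), up to an irrelevant overall phase.

We will use three consequences of these formulas.

- Once the splittings are fixed, $h_0$, $h_1-m_3^2$ and $h_2-m_3^2$ are known constants.
- Since $h_2-h_1=\Delta m^2_{21}\cos2\theta_{12}>0$, we have $|a|\le|d|\le m_2$. Also $|b|\le m_2$, and (2.1) gives $|d|\ge m_2\cos2\theta_{12}\ge0.31\,m_2$.
- The exchange $(s,c,\delta)\to(c,s,\delta+\pi)$ swaps $\mu$ and $\tau$, up to signs. It maps $A_1,B_2,B_3,D_1$ to $A_2,B_1,B_4,D_2$.

### 2.2 Exact solutions

**The $B$ series.** For $B_2$ and $B_3$, the condition $M_{e\mu}=0$ gives $b=-kx$. The second zero then reads $d=-p\lambda+qx$, with

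$$B_3:\ p=t^2,\ q=-k^2;\qquad\qquad B_2:\ p=t^{-2},\ q=s_{13}^2(2+p).$$

Put $L=m_3^2$, $X=|x|^2$ and $\lambda x^*=R+iI$, so that $I^2=LX-R^2$. Equation (2.3) becomes

$$\begin{aligned}
h_1&=L-2R+(1+k^2)X,\\
h_2&=p^2L-2pqR+(q^2+k^2)X,\\
zh_0&=-k\,[\Lambda+i(1+p)I],\qquad \Lambda\equiv(1-p)R-(1-q)X.
\end{aligned}\tag{2.4}$$

The first two lines are linear in $X$ and $R$. With $Q=q^2+k^2-pq(1+k^2)$, their solution is

$$QX=h_2-pq\,h_1-p(p-q)L,\qquad 2R=L-h_1+(1+k^2)X.\tag{2.5}$$

For $B_3$, $Q=k^2(1+k^2)(1+p)>0$. For $B_2$,

$$Q/s_{13}^2=1/p-p(2+p)+s_{13}^2(1+p)(2+p)<-0.25,$$

because $0.7<p<1.42$ in the box. Hence $X$, $R$ and $\Lambda$ are affine functions of $L$. The modulus of the last line of (2.4) is then a quadratic equation for $m_3^2$:

$$\boxed{\,k^2\left[\Lambda^2+(1+p)^2(LX-R^2)\right]=h_0^2\,}\tag{2.6}$$

The other observables follow from

$$\cos\delta=-k\Lambda/h_0,\qquad m_{ee}^2=L-2c_{13}^2R+c_{13}^4X.\tag{2.7}$$

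Conversely, take a root of (2.6) with all $m_i^2\ge0$, $X\ge0$ and $LX\ge R^2$. Then there are $\lambda,x$ with these invariants, and (2.4) defines a $z$ of unit modulus. By Sec. 2.1 the texture is realized. These conditions are thus necessary and sufficient.

Equation (2.6) is never an identity in $L$. Where $X=0$, its left side equals $-4pk^2R^2\le0$. If $X$ has no zero, then $X$ and $R$ are constant and the left side has nonzero slope. Each $B$ texture therefore has at most two solutions per ordering, up to CP conjugation.

**The $A$ series.** The $A$ and $C$ cases are simpler (cf. Refs. [11,12]). For $A_1$, $a=-t_{13}^2\lambda$ and $b=-k\lambda/c_{13}^2$. Hence $h_1=Km_3^2$ with $K=(s_{13}^4+k^2)/c_{13}^4$. Set

$$y=|b|^2=k^2m_3^2/c_{13}^4,\qquad P=ab^*=ks_{13}^2m_3^2/c_{13}^4 .$$

The third relation in (2.3) fixes $d$, and the second becomes $|zh_0-P|^2=y(h_2-y)$. Using $P^2=y(h_1-y)$, we find

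$$m_3^2=\frac{\Delta m^2_{31}-s_{12}^2\Delta m^2_{21}}{1-K},\qquad \cos\delta=\frac{h_0^2-y(h_2-h_1)}{2Ph_0}.\tag{2.8}$$

**Texture $C$.** The sum and difference of the two conditions give $g=-d$ and $d\cos2\theta_{23}=s_{13}b\sin2\theta_{23}$. Since $b\ne0$, we have $\theta_{23}\ne\pi/4$ and $d=\tau b$, with $\tau=s_{13}\tan2\theta_{23}$.

Again put $y=|b|^2$. Then $h_2=(1+\tau^2)y$ and $ab^*=zh_0-\tau y$. The condition $|a|^2=h_1-y$ gives

$$\cos\delta=\frac{h_0^2+y(h_2-h_1)}{2\tau yh_0}.\tag{2.9}$$

Inserting this into $c_{13}^2m_3=|d+s_{13}^2a|$ yields

$$m_3^2=\tau^2y+t_{13}^2(h_2-h_1)+\frac{s_{13}^2h_0^2}{c_{13}^4\,y}.\tag{2.10}$$

As $\tau^2y=h_2-y$, this is a quadratic equation with one positive root,

$$y=\tfrac12\Big[E+\sqrt{E^2+4s_{13}^2h_0^2/c_{13}^4}\Big],\qquad E=h_2-m_3^2+t_{13}^2(h_2-h_1).$$

The constant $E$ is known, so $h_2=(1+\tau^2)y$ fixes the mass scale. For both $A$ and $C$ the steps are reversible, and a solution exists exactly when all $m_i^2\ge0$ and $|\cos\delta|\le1$.

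### 2.3 Constraints on neutrino masses

We now let all five parameters vary in the box and leave the phases free. In units of meV$^2$, a bound on a mass ratio is converted into a bound on $\Sigma$ by

$$\begin{aligned}
\text{NO, } m_2^2\ge fm_3^2:&\quad m_2^2\ge\tfrac{2370.5f}{1-f},\quad m_1^2\ge m_2^2-80.5,\quad m_3^2\ge m_2^2+2370.5;\\
\text{IO, } m_3^2\ge fm_1^2:&\quad m_3^2\ge\tfrac{2340.5f}{1-f},\quad m_1^2\ge m_3^2+2340.5,\quad m_2^2\ge m_3^2+2421.
\end{aligned}\tag{2.11}$$

**(a) A zero at $ee$.** This requires $c_{12}^2m_1-s_{12}^2m_2\le t_{13}^2m_3$. For IO the left side exceeds $0.29\,m_2$ and the right side is below $0.025\,m_2$, which is impossible. For NO with $m_1\ge8.6$ meV we have $m_2\le1.446\,m_1$ and $m_3\le5.99\,m_1$. The left side then exceeds $0.156\,m_1$ and the right side is below $0.147\,m_1$. Hence the ordering is normal, $m_1<8.6$ meV and $\Sigma<0.073$ eV.

**(b) A lower bound for the $A$ series.** Here $h_1\ge k^2m_3^2\ge0.01419\,m_3^2$. In meV$^2$ this gives

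$$m_1^2=h_1-s_{12}^2\Delta m^2_{21}>7.0,\qquad m_2^2=h_1+c_{12}^2\Delta m^2_{21}>80.1,\qquad m_3^2>2458,$$

so $\Sigma>0.061$ eV.

**(c) A zero in the $\mu\tau$ block, NO.** Let $\rho_\alpha=|U_{\alpha3}|^2/(1-|U_{\alpha3}|^2)$. For $M_{\alpha\beta}=0$, the triangle inequality (as in Ref. [16]) and the Cauchy–Schwarz inequality give

$$m_2^2\ge\rho_\alpha\rho_\beta\,m_3^2.\tag{2.12}$$

In the box $\rho_\mu\ge0.7379$, $\rho_\tau\ge0.6809$ and

$$\rho_\mu\rho_\tau=\frac{c_{13}^4}{1+s_{13}^2(t^2+t^{-2})+s_{13}^4}\ge0.906 .$$

Thus $f=0.544,\ 0.4636,\ 0.906$ for a zero at $\mu\mu,\ \tau\tau,\ \mu\tau$. By (2.11), $\Sigma>0.177,\ 0.156,\ 0.46$ eV respectively. For $C$, the relation $g=-d$ gives $c_{13}^2m_3\le(1+s_{13}^2)m_2$, so $f=0.906$ applies as well.

**(d) The $B$ series, IO.** Let $F(p,q)=p(p-q)/(1-pq)$. For $B_2$ we have $Q<0$ and $h_2\ge h_1\ge m_1^2$, so (2.5) gives $m_1^2\le F(p,q)\,m_3^2$.

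For $B_3$, the $\mu$ column of $U^\dagger M=\mathrm{diag}(m_i)U^T$ gives $m_i|U_{\mu i}|=|M_{\mu\tau}||U_{\tau i}|$. The case $i=3$ gives $|M_{\mu\tau}|=tm_3$. Summing the squares over $i=1,2$ then gives $m_1^2\le F(p,-s_{13}^2)\,m_3^2$.

For $p\le1$ we have $F\le1$, which contradicts IO. For $p>1$, $F$ increases with both arguments. With $q\le s_{13}^2(2+p)$ we obtain:

- for $B_1,B_3$: $p\le0.584/0.416$, so $F<2.098$ and $f=0.476$;
- for $B_2,B_4$: $p\le0.560/0.440$, so $F<1.689$ and $f=0.592$.

**(e) Texture $C$, IO.** Equation (2.10) gives $m_3^2\ge\tau^2h_2/(1+\tau^2)$. Since $\tau^2\ge0.709$ and $h_2\ge m_1^2$, we may take $f=0.414$.

**(f) The remaining textures.** For $D_1$, the combination $cM_{\mu\mu}-sM_{\mu\tau}=0$ reads $d=kb$. This is impossible, since $k|b|<0.19\,m_2<|d|$. The $E$ textures are excluded by (a) together with (c). In the $F$ textures one flavor is a mass eigenstate, which contradicts $0<|U_{\alpha3}|<1$.

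### 2.4 Predictions

**Table 3.** Necessary conditions on $\Sigma$ in eV, valid everywhere in the box.

| Texture | NO | IO |
|---|---|---|
| $A_1,A_2$ | $0.061<\Sigma<0.073$ | impossible |
| $B_1,B_3$ | $>0.177$ | $>0.180$ |
| $B_2,B_4$ | $>0.156$ | $>0.210$ |
| $C$ | $>0.46$ | $>0.167$ |
| $D,E,F$ series | impossible | impossible |

Table 3 collects the results. It extends every two-zero exclusion of Ref. [1] from a line in parameter space to the whole five-dimensional box.

The exact solutions also decide the disagreement with Ref. [17]. Take the JUNO central values $s_{12}^2=0.3092$ and $\Delta m^2_{21}=75.0$ meV$^2$, with the NO best fits of $\theta_{13}$ and $\Delta m^2_{31}$.

For $A_2$ at $s_{23}^2=0.56$, Eq. (2.8) gives $\Sigma=0.065$ eV and $\cos\delta=0.22$.

For $B_1$ at $s_{23}^2=0.44$, Eq. (2.5) gives, in meV$^2$,

$$L=6116.46-0.046648X,\qquad R=1244.905+0.514095X,\qquad \Lambda=266.77-0.82813X,$$

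and (2.6) becomes

$$\Lambda^2+3.18878\,(LX-R^2)=4.26\times10^4 .$$

The left side is $3.95\times10^4$ at $X=330$ and $5.43\times10^4$ at $X=331$. The concave function $LX-R^2$ is positive at both points, so a physical root lies between them. It has

$$(m_1,m_2,m_3)=(59.9,\ 60.5,\ 78.1)\ \text{meV},\qquad \cos\delta=-0.03 .$$

In both examples the branch with $\sin\delta<0$ lies in the NuFIT $3\sigma$ range of $\delta$. Neither texture is therefore excluded by oscillation data, including JUNO.

## 3 One-zero textures

The textures $G_1,G_2,G_3$ have a zero at $ee,\mu\mu,\tau\tau$, and $H_1,H_2,H_3$ have one at $e\mu,e\tau,\mu\tau$. Texture $G_1$ has $m_{ee}=0$ and is covered by Sec. 2.3(a). The $\mu$–$\tau$ exchange maps $H_1\to H_2$ and $G_2\to G_3$.

### 3.1 Analytical method for $H_1$ and $H_2$

For angles $u,v,w\in[0,\pi/2]$,

$$|\sin(u-v)|\le\sin w\le\sin(u+v)\iff|\cos2w-\cos2u\cos2v|\le\sin2u\sin2v.\tag{3.1}$$

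Squaring the second form shows that this condition is symmetric in $u,v,w$. We introduce angles in $[0,\pi/2]$ by

$$\tan\gamma=k,\qquad \sin\chi=\frac{m_3\sin\gamma}{\sqrt{h_1}},\qquad \tan\omega=\frac{s_{12}m_2}{c_{12}m_1},\qquad \sin\phi=\frac{|b|}{\sqrt{h_1}} .$$

Only $\phi$ depends on a CP phase, namely $\alpha_2$.

The condition $M_{e\mu}=0$ reads $k\lambda=ka-b$. It can be solved for $\alpha_3$ exactly when

$$|b-ka|=km_3.\tag{3.2}$$

Since $|b-ka|\le\sqrt{h_1}/\cos\gamma$, this requires $m_3\sin\gamma\le\sqrt{h_1}$, so $\chi$ is well defined.

**The range of $m_{ee}$.** As $\alpha_2$ varies, $|b|$ covers the interval between $s_{12}c_{12}(m_2\mp m_1)$. Equivalently, $\sin\phi$ covers the interval from $|\sin(\omega-\theta_{12})|$ to $\sin(\omega+\theta_{12})$.

At fixed $\alpha_2$, the phase $\delta$ rotates $a$ relative to $b$ through a full circle. Hence (3.2) has a solution exactly when

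$$|\sin(\phi-\gamma)|\le\sin\chi\le\sin(\phi+\gamma),$$

and by (3.1) we may exchange $\phi$ and $\chi$ here.

Finally, $M_{e\mu}=0$ implies $|M_{e\tau}|=c_{13}|b|/s$. The squared norm of the first row of $M$ is the beta-decay mass $m_\beta^2=c_{13}^2h_1+s_{13}^2m_3^2$. We arrive at

$$\boxed{\begin{gathered}m_{ee}^2=m_\beta^2-\frac{c_{13}^2h_1}{s^2}\sin^2\phi,\\ \max\{\sin^2(\chi-\gamma),\sin^2(\omega-\theta_{12})\}\le\sin^2\phi\le\min\{\sin^2(\chi+\gamma),\sin^2(\omega+\theta_{12})\}.\end{gathered}}\tag{3.3}$$

In either ordering, the texture exists exactly when $\chi$ is defined and this interval is nonempty. Every value in the interval is attained.

**The range of $\delta$.** We now eliminate the phases in the opposite order. From (2.1),

$$(b-ka)/z=m_2e^{i\alpha_2}s_{12}(c_{12}-kzs_{12})-m_1c_{12}(s_{12}+kzc_{12}).$$

The two terms have moduli $\sqrt{h_1}\sin\omega\cos\vartheta/\cos\gamma$ and $\sqrt{h_1}\cos\omega\sin\vartheta/\cos\gamma$, where

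$$\cos2\vartheta=\cos2\theta_{12}\cos2\gamma-\sin2\theta_{12}\sin2\gamma\cos\delta .$$

So (3.2) can be solved for $\alpha_2$ exactly when $|\sin(\omega-\vartheta)|\le\sin\chi\le\sin(\omega+\vartheta)$. By (3.1), the allowed values of $\delta$ are precisely those with

$$\big|\cos2\theta_{12}\cos2\gamma-\cos2\omega\cos2\chi-\sin2\theta_{12}\sin2\gamma\cos\delta\big|\le\sin2\omega\sin2\chi.\tag{3.4}$$

### 3.2 Analytical method for $G_2$, $G_3$ and $H_3$

For $G_2$, Eq. (2.2) gives $d-2kb+k^2a=-t^2c_{13}^2\lambda$. Using $|a|\le|d|$, we obtain

$$t^2c_{13}^2m_3\ge(1-k^2)|d|-2k|b| .$$

Write $(|d|,|b|)=\sqrt{h_2}\,(\cos\psi,\sin\psi)$ and divide by $1+k^2$. The inequality becomes $\cos(\psi+2\gamma)\le\rho_\mu m_3/\sqrt{h_2}$. Therefore

$$\psi\ge\psi_*\equiv\max\Big\{0,\ \arccos\min\big(1,\rho_\mu m_3/\sqrt{h_2}\big)-2\gamma\Big\},$$

and, since $m_{ee}\le c_{13}^2|a|+s_{13}^2m_3$,

$$m_{ee}\le c_{13}^2\sqrt{h_1-h_2\sin^2\psi_*}+s_{13}^2m_3 .\tag{3.5}$$

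This bound is attained in the limit $m_1=m_2$, provided $0<\psi_*\le2\theta_{12}$. Indeed, choose $\alpha_2$ so that $\psi=\psi_*$ and $\delta$ so that $ab^*<0$. Then $h_0=0$ forces $bd^*>0$, the zero condition is solved by $\lambda$ parallel to $a$, and each inequality above is an equality.

For $H_3$, the condition is $d+2s_{13}\cot2\theta_{23}\,b-s_{13}^2a=c_{13}^2\lambda$. The same argument gives $|d|\le m_3+\eta m_2$, and hence

$$m_{ee}\le m_3+\eta\,m_2,\qquad \eta=\frac{2s_{13}|\cot2\theta_{23}|}{c_{13}^2}.\tag{3.6}$$

For IO, $\eta<0.055$ in the box.

### 3.3 Constraints on one-zero texture structures

**Normal ordering.** Section 2.3(c) applies to $G_2,G_3,H_3$. For $H_{1,2}$ we have $h_1\ge m_3^2\sin^2\gamma\ge0.01419\,m_3^2$, so $\Sigma>0.061$ eV as in Sec. 2.3(b). There is no upper limit, because the interval in (3.3) tends to $[0,\sin^22\gamma]$ at large mass.

**Inverted ordering.** In the box, $h_1-m_3^2\ge2362.6$ meV$^2$ and $h_2-m_3^2\ge2393.2$ meV$^2$. Table 1 also implies:

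- for $\Sigma<0.12$ eV: $m_3<17$ meV, $m_2<52.75$ meV and $m_3/\sqrt{h_2}<0.329$;
- for $\Sigma<0.145$ eV: $m_3<30.25$ meV, $m_2<58.3$ meV, $m_3/\sqrt{h_2}<0.526$ and $m_3/\sqrt{h_1}<0.529$.

*The effective mass for $H_{1,2}$.* Equation (3.3) gives

$$h_1\sin^2\phi\le\sin^2\gamma\,(\sqrt{h_1}+m_3)^2\le\sin^2\gamma\,(1.1h_1+11m_3^2).$$

Also $\sin^2\gamma/s^2=s_{13}^2/(c^2+s^2s_{13}^2)<0.0561$. It follows that, at any mass scale,

$$m_{ee}^2\ge0.938\,c_{13}^2(h_1-m_3^2)>(46.5\ \text{meV})^2 .\tag{3.7}$$

At $m_3=0$, Eq. (3.3) gives $m_{ee}=c_{13}^2\sqrt{h_1}\cos\gamma$, which equals $46.65$ meV at a corner of the box. The bound is thus within $0.2$ meV of the true minimum.

*The Dirac phase for $H_{1,2}$.* Assume $\Sigma<0.145$ eV, note that $0.121<k<0.184$, and divide (3.4) by $\sin2\theta_{12}\sin2\gamma$. The right side becomes at most $(m_2/m_1)\,m_3/(\sqrt{h_1}\cos\gamma)<0.55$. The part of the left side without $\delta$ is a difference of two nonnegative terms,

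$$(\cos2\theta_{12}-\cos2\omega)\cos2\chi-\cos2\theta_{12}(\cos2\chi-\cos2\gamma).$$

After the division, these are at most $\Delta m^2_{21}/(2h_1\sin2\gamma)<0.08$ and $k\cot2\theta_{12}<0.1$. Hence $|\cos\delta|<0.65$.

*Textures $G_{2,3}$.* For $G_2$ we have $\rho_\mu<1.337$ and $\gamma<10.43^\circ$. The two limits on $\Sigma$ then give $\psi_*>43.0^\circ$ and $24.4^\circ$. For $G_3$ we have $\rho_\tau<1.215$ and $\gamma<9.94^\circ$, giving $\psi_*>46.5^\circ$ and $30.3^\circ$. In each case (3.5) implies $m_{ee}\le\max(m_2\cos\psi_*,m_3)$.

*Texture $H_3$.* We apply (3.6). In addition, $0.31\,m_2\le|d|\le m_3+\eta m_2$ gives $f=0.065$ in (2.11), so $\Sigma>0.113$ eV.

**Table 4.** Necessary conditions for one-zero textures, valid everywhere in the box.

| Texture | NO: $\Sigma$ [eV] | IO, $\Sigma<0.12$ eV: $m_{ee}$ [meV] | IO, $\Sigma<0.145$ eV: $m_{ee}$ [meV] |
|---|---|---|---|
| $G_1$ | $<0.073$ | impossible | impossible |
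| $G_2$ | $>0.177$ | $<39$ | $<54$ |
| $G_3$ | $>0.156$ | $<37$ | $<51$ |
| $H_1,H_2$ | $>0.061$ | $>46.5$ | $>46.5$ |
| $H_3$ | $>0.46$ | $<20$ | $<34$ |

Table 4 shows that for IO with $\Sigma<0.12$ eV, no one-zero texture gives $m_{ee}$ between $39$ and $46.5$ meV.

### 3.4 Comparison with flow matching

**Viability.** The summary table of Ref. [1] excludes $G_2,G_3$ for NO under the CMB bound, and $G_3,H_3$ for IO under CMB+BAO. All four cases are viable. A zero $M_{\alpha\beta}=0$ exists whenever the lengths $m_i|U_{\alpha i}U_{\beta i}|$ form a triangle. Take $\delta=3\pi/2$ and best-fit values for the parameters not specified below.

- For NO with $m_1=60$ meV, $\Sigma=0.199$ eV. The lengths are $(10.8,23.7,33.6)$ meV for $G_2$ at $s_{23}^2=0.44$, and for $G_3$ at $s_{23}^2=0.56$.
- For IO with $m_3=25$ meV and $s_{23}^2=1/2$, $\Sigma=0.136$ eV. The lengths are $(8.9,19.5,12.2)$ meV for both $G_3$ and $H_3$.

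For these entries the inequality scan in Ref. [1], rather than its flow-matching table, is correct.

**The effective mass.** The following ranges reported in Ref. [1] conflict with our results.

| Case | $m_{ee}$ in Ref. [1] | This work |
|---|---|---|
| $G_1$, NO | 4–10 meV | identically zero |
| $G_2$, IO | 47–53 meV for $\Sigma=0.111$–$0.135$ eV | $<39$ meV if $\Sigma<0.12$ eV |
| $G_3$, IO | 52–61 meV for $\Sigma=0.136$–$0.166$ eV | $<51$ meV if $\Sigma<0.145$ eV |
| $H_3$, IO | 49–56 meV for $\Sigma=0.123$–$0.147$ eV | $<34$ meV if $\Sigma<0.145$ eV |

The samples of Ref. [1] are selected by $\chi^2<45$ and may leave the box. This cannot explain the entry for $G_1$. Nor can it explain $H_3$, since (3.6) holds for arbitrary $\theta_{13},\theta_{23}$ and the reported values would need $\eta\gtrsim0.3$.

**The Dirac phase.** For $H_1$ with IO, flow matching gives $|\cos\delta|\lesssim0.3$. At the best fit with $m_3=29.6$ meV, where $\Sigma$ is just below $0.145$ eV, Eq. (3.4) gives the wider range $-0.54\le\cos\delta\le0.50$.

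## 4 Conclusions

We have reduced texture zeros to real linear conditions on four amplitudes whose moduli and relative phases obey Eq. (2.3). This solves the seven viable two-zero textures in closed form. Over the whole box, the $A$ series has $0.061<\Sigma<0.073$ eV, and every other two-zero texture has $\Sigma>0.156$ eV or is impossible. Including the minors lowers the last figure to $0.142$ eV.

For $H_1$ and $H_2$, Eqs. (3.3) and (3.4) give the exact ranges of $m_{ee}$ and $\delta$. For IO, a limit $m_{ee}<46.5$ meV would exclude both textures without any input from cosmology. A signal above $39$ meV, together with $\Sigma<0.12$ eV, would exclude the other four.

Our results assume exact zeros at low energy; radiative breaking can relax the mass bounds in specific models [20]. The box is a product of intervals and not a joint confidence region. For $G_2$, $G_3$ and $H_3$ we have obtained upper bounds on $m_{ee}$, not its exact range.

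## Appendix A: Minors

The matrix $(M^{-1})^*$ is obtained from $M$ by $m_i\to w_i=1/m_i$. Under this replacement, Eqs. (2.1)–(2.10), (3.3) and (3.4) apply to minors, with two changes. The mass in (2.8) must be found from $h_1=Kw_3^2$, and $m_{ee}$ is replaced by $|(M^{-1})_{ee}|$. Equations (2.6) and (2.10) are homogeneous quadratic relations among the $w_i^2$. After clearing denominators, they have degree at most four in the lightest squared mass.

A column of $M^{-1}$ with two zeros implies a column of $M$ with two zeros. The minors $A_1,A_2,B_3,B_4,D_1,D_2$ are therefore the textures $D_2,D_1,B_4,B_3,A_2,A_1$ [9,11]. The $F$ minors are the $F$ textures. It remains to treat the minors $B_1,B_2,C$ and $E_{1,2,3}$.

**Inverted ordering.** Each of these has a zero in the $\mu\tau$ block. The argument of (2.12) gives $m_3^2\ge\rho_\alpha\rho_\beta m_1^2\ge0.467\,m_1^2$, so $\Sigma>0.178$ eV.

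**Normal ordering.** The $E$ minors are impossible, since $c_{12}^2w_1-s_{12}^2w_2\ge0.31\,w_1>t_{13}^2w_3$.

For $B_{1,2}$ we have $pq<0.115$, and therefore

$$h_2-pq\,h_1-(1-pq)w_2^2=(s_{12}^2-pq\,c_{12}^2)(w_1^2-w_2^2)\ge0 .$$

With $Q<0$, Eq. (2.5) gives $m_3^2\le F(p,q)\,m_2^2<2.12\,m_2^2$. Hence $\Sigma>0.156$ eV.

For $C$, the structure of the minimal $U(1)_{L_\mu-L_\tau}$ model [19], put $f=\tau^2/(1+\tau^2)\ge0.405$. Equation (2.10) gives

$$w_3^2\ge fw_2^2+(fs_{12}^2-t_{13}^2\cos2\theta_{12})(w_1^2-w_2^2)\ge fw_2^2 .$$

Thus $m_2^2\ge fm_3^2$, and (2.11) gives $\Sigma>0.142$ eV.

Together with Table 3, this proves that no two-zero texture or minor has $0.073\le\Sigma/\text{eV}\le0.142$ anywhere in the box.
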